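# Iwasawa decompositions of split Kac–Moody groups: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medts, Gramlich and Horn characterized the fields over which a group with a locally split root group datum has an Iwasawa decomposition. We show that the "only if" half of their theorem is false in its stated generality. Using only the Birkhoff decomposition, minimal parabolic subgroups and Gaussian elimination for 2×2 matrices, we prove an exact criterion for all the groups they consider. It gives their "if" half in full, and their whole theorem for split semisimple and Kac–Moody groups generated by their root groups.

## 1. Introduction

### Setting

Let $G$ be a group with an $F$-locally split root group datum $(U_\gamma)_{\gamma\in\Phi}$, as in [DGH, §2]. It has simple roots $\Pi\neq\emptyset$, Weyl group $W$, torus $T$ and Borel subgroups $B_\pm$, and it is generated by its root groups.

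For $\alpha\in\Pi$ we fix *coordinates* on $X_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. This means an identification with $\mathrm{SL}_2(F)$ or $\mathrm{PSL}_2(F)$ under which $U_\alpha$ and $U_{-\alpha}$ are the upper and lower unitriangular groups. Put

$$x_\alpha(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad y_\alpha(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad h_\alpha(c)=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\quad s_\alpha=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

The group $T$ is abelian, normalizes every root group, and is generated by the groups $H_\alpha=h_\alpha(F^\times)$. It acts on $U_\alpha$ through a character, also written $\alpha$ (see §2).

An *Iwasawa decomposition* is an equality $G=KB_+$, where $K$ is the fixed group of an involution $\theta$ with $\theta(B_+)=B_-$.

Let $\sigma\in\operatorname{Aut}F$ satisfy $\sigma^2=1$. The elements $aa^\sigma$ are called *norms*. A *$\sigma$-twisted Chevalley involution* is an involution of $G$ that maps each $U_\gamma$ to $U_{-\gamma}$ and, in suitable coordinates, acts on each $X_\alpha$ by $z\mapsto((z^\sigma)^{\mathsf T})^{-1}$.

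### Previous results

Over $\mathbb C$, the decomposition is proved for Chevalley groups in [St, §8] and for Kac–Moody groups in [KP]. Over arbitrary fields, the reference result is the following.

> **Statement** [DGH, Theorem 2]. $G$ has an Iwasawa decomposition if and only if there is $\sigma\in\operatorname{Aut}F$ with $\sigma^2=1$ such that
>
> (i) $-1$ is not a norm;
>
> (ii) every sum of two norms is a norm, or, if all $X_\alpha\cong\mathrm{PSL}_2(F)$, is $\pm$ a norm;
>
> (iii) $G$ has a $\sigma$-twisted Chevalley involution.

Here "sum of norms" is read as a sum of two, as in [DGH, Proposition 4.5]. The result is cited in [GHM] and [H]. I know of no other proof and no earlier correction.

### What is new

**The Statement cannot be proved as printed, because it is false.** Section 5 gives a group with an Iwasawa decomposition for which no $\sigma$ satisfies (i) and (ii), and another for which no $\sigma$ satisfies (i) and (iii). The first example also shows that the answer is not determined by $F$ and the groups $X_\alpha$.

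The following replacement takes the torus into account and holds for every $G$.

**Theorem A.** Let $\theta$ be an involution of $G$ with $\theta(B_+)=B_-$ and fixed group $K$. Put $g^*=\theta(g)^{-1}$ and $A=\{t^*t:t\in T\}$. Then $G=KB_+$ if and only if, for every $\alpha\in\Pi$, there are $\sigma=\sigma_\alpha\in\operatorname{Aut}F$ and $\delta=\delta_\alpha\in F^\times$, with $\sigma^2=1$ and $\delta^\sigma=\delta$, such that:

- **(A1)** $z^*=D^{-1}(z^\sigma)^{\mathsf T}D$ for all $z\in X_\alpha$, where $D=\operatorname{diag}(1,\delta)$;
- **(A2)** for all $(a,b)\ne(0,0)$, the element $q=aa^\sigma+\delta bb^\sigma$ is nonzero and $h_\alpha(q)\in A$.

To recover the Statement, we use two definitions.

We say that $G$ *has a Cartan matrix* if there are integers $n_{\alpha\beta}$ with $\beta(h_\alpha(c))=c^{n_{\alpha\beta}}$ for all $\alpha,\beta\in\Pi$ and $c\in F^\times$.

Let $\mathbf G$ be a split semisimple group or a Kac–Moody functor of Tits [T], with cocharacter lattice $Y$. Call the subgroup $G\le\mathbf G(F)$ generated by the root groups *standard* if either

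- $G=\mathbf G(F)$, or
- the sublattices of $Y$ spanned by the simple coroots of the different components of the diagram are linearly independent.

The first alternative includes every group $\mathbf G(F)$ to which the Statement applies. The second holds for all semisimple groups, and for all Kac–Moody groups that have a connected diagram or are of simply connected or adjoint type.

**Theorem B.**

1. For every $G$, conditions (i)–(iii) imply that $G$ has an Iwasawa decomposition.
2. If $G$ has an Iwasawa decomposition, then some $\sigma$ satisfies (i) and (ii) in each of these cases:
   - **(a)** The decomposition restricts to an Iwasawa decomposition of every $X_\alpha$. This is automatic if $T$ is the direct product of the $H_\alpha$.
   - **(b)** For some $\alpha,\beta\in\Pi$ and some odd $n$, we have $\beta(h_\alpha(c))=c^n$ for all $c$.
   - **(c)** $G$ has a Cartan matrix and all $X_\alpha\cong\mathrm{PSL}_2(F)$.
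   - **(d)** $G$ is standard.

A standard group satisfies (iii) for every $\sigma$: compose the Chevalley involution with the field automorphism ([St], [CM05, §8.2]). So **the Statement holds verbatim for all standard groups**.

The argument in [DGH] uses flips of twin buildings, a transitivity criterion for chamber systems, and the isomorphism theorem of [CM06]. It then classifies the flips of $\mathrm{SL}_2$ and computes their centralizers and projective centralizers. Its "only if" part assumes, in effect, that case (a) always holds. Here all of this is replaced by two short lemmas and one matrix factorization. Cases (b)–(d) supply the missing step. No result of [DGH] is used.

### Facts used

The groups $B_\pm$ belong to a saturated twin $BN$-pair [AB, Theorem 8.80]. We need two textbook facts [AB, §§6.2, 6.3, 8.6].

- **(S1)** $B_+\cap B_-=T$, and the double cosets $B_-wB_+$, for $w\in W$, are pairwise disjoint.
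- **(S2)** The minimal subgroups properly containing $B_\pm$ are the groups $P_\alpha^\pm=X_\alpha B_\pm=B_\pm X_\alpha$, for $\alpha\in\Pi$. The groups $P_\alpha^+$ generate $G$.

For $\mathbf G(F)$ we also use its usual root group datum and the fact that the torus $Y\otimes F^\times$ embeds in it ([T], [R, Chapter 8]).

## 2. Two lemmas

Call the upper left entry of $z\in X_\alpha$ its *corner*. In $\mathrm{PSL}_2(F)$ it is defined up to sign. Gaussian elimination gives:

> **(G)** If $z$ has corner $q\neq0$, then $z=v\,h_\alpha(q)\,u$ with $v\in U_{-\alpha}$ and $u\in U_\alpha$, and this is its only factorization in $U_{-\alpha}H_\alpha U_\alpha$. If $z$ has corner $0$, then $z\notin U_{-\alpha}H_\alpha U_\alpha$ and $z\in U_{-\alpha}H_\alpha s_\alpha$.

The first lemma is a classical fact about $\mathrm{SL}_2$; compare [DGH, Lemma 4.1].

**Lemma 1.** Every anti-automorphism $*$ of $X_\alpha$ that interchanges $U_\alpha$ and $U_{-\alpha}$ has the form (A1) for some $\sigma\in\operatorname{Aut}F$ and $\delta\in F^\times$. If $*$ is involutory, then $\sigma^2=1$ and $\delta^\sigma=\delta$.

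*Proof.* Drop the subscripts, and write $y(b)^*=x(f(b))$ and $x(a)^*=y(f'(a))$, where $f,f'$ are additive bijections of $F$.

The map $*$ preserves $H_\alpha$, which is the common normalizer of $U_{\pm\alpha}$ in $X_\alpha$. By (G), the corner of $z$ therefore determines the corner of $z^*$ up to sign, and the two vanish together. Both $x(a)y(b)$ and $x(1)y(ab)$ have corner $1+ab$. Hence

$$1+f'(a)f(b)=\pm\bigl(1+f'(1)f(ab)\bigr).$$

The plus sign always holds. This is clear in characteristic $2$. Otherwise, if it failed for $(a,b)$, it would also fail for $(a,-b)$, and adding the two equations would give $2=-2$. Thus

$$f'(a)f(b)=f'(1)f(ab).$$

Put $\delta=f(1)$ and $a^\sigma=f(a)/\delta$. Since $x(1)y(-1)$ has corner $0$, we have $f'(1)=\delta^{-1}$. Taking $b=1$ gives $f'(a)=\delta^{-1}a^\sigma$, and the last display becomes $a^\sigma b^\sigma=(ab)^\sigma$. So $\sigma$ is a field automorphism, and (A1) holds on the generators $x(a)$ and $y(a)$.

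If $*$ is involutory, then $a=f'(f(a))=\delta^{-1}\delta^\sigma a^{\sigma^2}$ for all $a$. Taking $a=1$ gives $\delta^\sigma=\delta$, and then $\sigma^2=1$. ∎

Lemma 1 also provides the root characters. For $t\in T$, apply it to $z\mapsto tz^{\mathsf T}t^{-1}$. This map fixes $H_\alpha$ pointwise, so $c^\sigma=\pm c$ for every $c$. As $(F,+)$ is not a union of two proper subgroups and $1^\sigma=1$, we get $\sigma=1$. Thus there is $\alpha(t)\in F^\times$ with

$$t\,x_\alpha(a)\,t^{-1}=x_\alpha(\alpha(t)a),\qquad t^{-1}y_\alpha(a)\,t=y_\alpha(\alpha(t)a).\tag{1}$$

**Lemma 2.** If $G=KB_+$ is an Iwasawa decomposition with involution $\theta$, then $\theta(U_\alpha)=U_{-\alpha}$ for all $\alpha\in\Pi$.

*Proof.* By (S2), $\theta(P_\alpha^+)=P_\beta^-$ for some $\beta\in\Pi$. By (G),

$$P_\beta^-=B_-U_\beta\cup B_-s_\beta.\tag{2}$$

Choose $k\in K\cap s_\alpha B_+$. Then $k\in P_\alpha^+$, so $k=\theta(k)\in P_\beta^-$. Now (2) and (S1) force $\beta=\alpha$.

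They also give $B_+\cap P_\alpha^-=TU_\alpha$. Symmetrically, $B_-\cap P_\alpha^+=TU_{-\alpha}$. Hence $\theta(TU_\alpha)=TU_{-\alpha}$.

It remains to recognize $U_{\pm\alpha}$ inside $TU_{\pm\alpha}$. If $|F|>3$, it is the commutator subgroup. If $|F|=p\le3$, then $T$ has exponent dividing $p-1$, and $U_{\pm\alpha}$ is the set of elements whose $p$-th power is $1$. ∎

## 3. Proof of Theorem A

By Lemmas 1 and 2, condition (A1) is necessary. Assume it from now on.

First we reduce to rank one, by the generation argument underlying [St, §8] and [KP]:

$$G=KB_+\iff X_\alpha\subseteq KB_+\ \text{ for all }\alpha\in\Pi.$$

Indeed, the right side gives $KB_+P_\alpha^+=KX_\alpha B_+=KB_+$, and the groups $P_\alpha^+$ generate $G$.

Next we use the familiar twist map $g\mapsto g^*g$ (see [HW], [H]). Since $K=\{k:k^*k=1\}$,

$$g\in KB_+\iff g^*g=p^*p\ \text{ for some }p\in B_+.$$

Let $z\in X_\alpha$ have first column $(a,b)$. Every nonzero column occurs. By (A1), the corner of $z^*z$ is $q=aa^\sigma+\delta bb^\sigma$.

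If $q=0$, then $z^*z\in B_-s_\alpha$. This set is disjoint from $B_-B_+$, so $z\notin KB_+$.

If $q\ne0$, then $z^*z=v\,h_\alpha(q)\,u$ by (G). Since $z^*z$ is fixed by $*$, uniqueness gives $v=u^*$. Substituting $t=pu^{-1}$, we see that $z\in KB_+$ if and only if $h_\alpha(q)=t^*t$ for some $t\in B_+$. Any such $t$ lies in $T$, because $t=(t^*)^{-1}h_\alpha(q)\in B_-$.

Thus $X_\alpha\subseteq KB_+$ is equivalent to (A2). ∎

## 4. Proof of Theorem B

### Part 1

A $\sigma$-twisted Chevalley involution preserves every $H_\alpha$, so it maps $B_+$ to $B_-$. It satisfies (A1) with $\delta=1$.

By (i), $q=aa^\sigma+bb^\sigma$ is nonzero for $(a,b)\ne(0,0)$. By (ii), $q=\pm cc^\sigma$, and the minus sign is needed only when $h_\alpha(-1)=1$. Hence $h_\alpha(q)=h_\alpha(c)^*h_\alpha(c)\in A$, and Theorem A applies. ∎

### Part 2

Take $\sigma_\alpha$ and $\delta_\alpha$ from Theorem A. Let $N_\alpha$ be the group of nonzero $\sigma_\alpha$-norms, and let $Q_\alpha$ be the set of values $q$ in (A2). Since $T$ is abelian and generated by the $H_\beta$,

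$$h_\alpha(Q_\alpha)\subseteq A=\prod_{\beta\in\Pi}h_\beta(N_\beta).\tag{3}$$

Suppose that $Q_\alpha\subseteq\pm N_\alpha$. We have $\delta_\alpha\in Q_\alpha$, and $-\delta_\alpha\notin N_\alpha$ because $0\notin Q_\alpha$. So $\delta_\alpha\in N_\alpha$, and $Q_\alpha$ consists of all sums of two norms, not both zero. This proves:

> **(†)** If $Q_\alpha\subseteq\pm N_\alpha$, then $\sigma_\alpha$ satisfies (i), and sums of two norms are $\pm$ norms. If $Q_\alpha\subseteq N_\alpha$, they are norms.

Applying $*$ to the second formula in (1) gives

$$\beta(t^*)=\beta(t)^{\sigma_\beta}\qquad(t\in T,\ \beta\in\Pi).\tag{4}$$

In particular, if $\beta(h_\alpha(c))=c^n$ for all $c$, then $\sigma_\alpha$ and $\sigma_\beta$ agree on $n$-th powers.

**Case (a).** By Theorem A for the group $X_\alpha$, the decomposition restricts to $X_\alpha$ exactly when $h_\alpha(Q_\alpha)\subseteq h_\alpha(N_\alpha)$. By (3), this holds if $T$ is the direct product of the $H_\beta$. The inclusion says that $Q_\alpha\subseteq N_\alpha\cdot\ker h_\alpha$. Apply (†), choosing $\alpha$ with $h_\alpha$ injective if there is one.

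**Case (b).** Let $q\in Q_\alpha$. Write $h_\alpha(q)=t^*t$ and $c=\beta(t)$. By (4), $q^n=cc^{\sigma_\beta}$. Therefore

$$q^{n^2}=c^n(c^n)^{\sigma_\beta}=c^n(c^n)^{\sigma_\alpha}\in N_\alpha.$$

Also $q^2=qq^{\sigma_\alpha}\in N_\alpha$. Since $n$ is odd, $q\in N_\alpha$. Apply (†).

**Cases (c) and (d).** Here $G$ has a Cartan matrix, and by (b) we may assume that all its entries are even. Then $\alpha(T)$ consists of squares.

For $q\in Q_\alpha$, write $h_\alpha(q)=t^*t$ and $\alpha(t)=c^2$. By (4), $q^2=(cc^{\sigma_\alpha})^2$. So $Q_\alpha\subseteq\pm N_\alpha$ for every $\alpha$. With (†), this proves (c), and it proves (d) up to the sign.

**The sign in case (d).** By (†), we may assume that $Q_\alpha\not\subseteq N_\alpha$ for every $\alpha$. Then (3) gives $h_\alpha(-1)\in A$ for every $\alpha$. It suffices to show that $h_\alpha(-1)=1$, since this means $X_\alpha\cong\mathrm{PSL}_2(F)$.

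First, $\sigma_\alpha$ is constant on each component of the diagram. If $F$ is finite, (i) forces every $\sigma_\alpha$ to be trivial, because norm maps of finite fields are surjective. If $F$ is infinite and $n=n_{\alpha\beta}\neq0$, then $\rho=\sigma_\alpha\sigma_\beta$ fixes all $n$-th powers. If $\rho$ moves $a$, then $a^\rho=\xi a$ and $(a+1)^\rho=\eta(a+1)$ for distinct $n$-th roots of unity $\xi,\eta$. Hence $a=(\eta-1)/(\xi-\eta)$. So $\rho$ moves only finitely many elements. A proper subgroup of $(F,+)$ has infinite complement, so $\rho=1$.

For a component $J$, let $N_J$ be the common norm group, and put $A_J=\prod_{\beta\in J}h_\beta(N_J)$. Then $A=\prod_JA_J$ and $-1\notin N_J$. Every algebraic character $\chi\in\operatorname{Hom}(Y,\mathbb Z)$ maps $A_J$ into $N_J$.

*Suppose the coroot lattices of the components are independent.* Write $h_\alpha(-1)=\prod_Ja_J$ with $a_J\in A_J$. Given $\chi$ and $J$, there are $m>0$ and an algebraic character $\chi'$ that equals $m\chi$ on the simple coroots of $J$ and vanishes on the others. Then

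$$\chi(a_J)^m=\chi'(h_\alpha(-1))=\pm1.$$

So $\chi(a_J)$ is a root of unity in $N_J$. Its order is odd, since $-1\notin N_J$. Hence $\chi(h_\alpha(-1))$ has odd order and equals $1$. As $\chi$ was arbitrary, $h_\alpha(-1)=1$.

*Suppose $G=\mathbf G(F)$,* so that $T=Y\otimes F^\times$. We show that this contradicts our assumptions.

If $\alpha=2\chi$ for an algebraic character $\chi$, then $\chi$ vanishes on the coroots of the components not containing $\alpha$. This gives $-1=\chi(h_\alpha(-1))\in\chi(A)\subseteq N_\alpha$, which is false.

So $\langle\alpha,\lambda\rangle$ is odd for some $\lambda\in Y$. Since $\alpha(T)$ consists of squares, every element of $F$ is then a square. Hence every norm is the square of a $\sigma_\alpha$-fixed element. Moreover, $i=\sqrt{-1}$ satisfies $i^{\sigma_\alpha}=-i$ by (i). For fixed elements $r,r'$, the sum $r^2+r'^2$ is the norm of $r+ir'$. Thus $Q_\alpha\subseteq N_\alpha$, contrary to assumption. ∎

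## 5. Counterexamples to the printed statement

Let $\widetilde G$ be the simply connected Kac–Moody group over $F$ with Cartan matrix $\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$. Its torus is $H_1\times H_2\cong(F^\times)^2$. The element $h_1(a)h_2(b)$ is central whenever $a^2=b^2$. Put $\zeta(c)=h_1(c)h_2(c)$.

If $Z$ is a central subgroup contained in the torus, then $\widetilde G/Z$ inherits an $F$-locally split root group datum. Only the nondegeneracy axioms need checking, and they follow from $U_\alpha\cap B_-=1$ for simple $\alpha$.

### Example 1: no $\sigma$ satisfies (i) and (ii)

Let $F=\mathbb F_3((\pi))$ and $G=\widetilde G/Z$, where

$$Z=\bigl\langle\,h_1(-1)\zeta(\pi^2),\ h_2(-1)\zeta(\pi^2)\,\bigr\rangle.$$

The elements of $Z$ are $h_1(-1)^jh_2(-1)^k\zeta(\pi^2)^{j+k}$. Such an element has finite order only if $j+k=0$. So $Z$ contains neither $h_1(-1)$ nor $h_2(-1)$, and the rank one subgroups of $G$ are isomorphic to $\mathrm{SL}_2(F)$. Since $-1=1+1$ is a sum of two norms for every $\sigma$, conditions (i) and (ii) cannot both hold.

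Nevertheless, $G$ has an Iwasawa decomposition. The Chevalley involution of $\widetilde G$ inverts the torus, so it descends to an involution $\theta$ of $G$. It satisfies (A1) with $\sigma=1$ and $\delta=1$, and $A$ is the group of squares in $T$. In $G$ we have

$$h_1(-1)=h_2(-1)=\zeta(\pi)^2\in A.$$

For $(a,b)\neq(0,0)$, the series $a^2+b^2$ has leading term $\pm\pi^{2m}$, because leading terms of squares have coefficient $1$ and cannot cancel. By Hensel's lemma, $a^2+b^2=\pm c^2$ with $c\ne0$. Thus (A2) holds, and $G=KB_+$.

By contrast, $\widetilde G$ has no Iwasawa decomposition, by Theorem B(2a). Yet it has the same field, rank one groups and twin building as $G$.

The step of [DGH, §3] that fails is the claim that the decomposition restricts to each $X_\alpha$. Here $K\cap X_1=\mathrm{SO}_2(F)$ contains no element whose first column is proportional to $(1,1)$. However, $z=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)\in X_1$ satisfies $\theta(z)=zh_1(-1)$, so $z\zeta(\pi)\in K$.

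### Example 2: no $\sigma$ satisfies (i) and (iii)

Let $F=\mathbb C$. Choose non-isomorphic real closed subfields $k_1,k_2$ of index $2$. For instance, take $\mathbb R$ and a real closure of $\mathbb R(x)$, identifying the algebraic closure of the latter with $\mathbb C$.

Put $G_j=\widetilde G/\zeta(k_j^\times)$. The Chevalley involution twisted by the conjugation of $\mathbb C/k_j$ descends to $G_j$. By Theorem B(1), both $G_j$ have Iwasawa decompositions. Hence so does $G=G_1\times G_2$.

Suppose that $\sigma$ satisfies (i) and (iii) for $G$. Then $\sigma\ne1$. By Lemma 1, changes of coordinates are products of field and diagonal automorphisms. So, in the usual coordinates, the involution from (iii) satisfies (A1) with each $\sigma_\alpha$ conjugate to $\sigma$.

By (4), the two automorphisms $\sigma_\alpha$ belonging to $G_j$ agree on squares, hence everywhere. Call this automorphism $\tau_j$. In $G_j$ we have $\zeta(c)=1$ exactly when $c\in k_j^\times$. Applying $*$ shows that $\tau_j$ preserves $k_j$.

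An automorphism of a real closed field preserves its ordering, so it is trivial if it has finite order. Thus $k_j=\operatorname{Fix}(\tau_j)\cong\operatorname{Fix}(\sigma)$ for both $j$, a contradiction.

### Remark on rational points

Generation by root groups is also needed in [DGH, Corollary 3], which is phrased for $\mathbf G(F)$. In $\mathrm{PGL}_2(\mathbb Q)$, transpose-inverse fixes the classes of the invertible matrices $\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$. These act transitively on the projective line, so this group has an Iwasawa decomposition. But $\operatorname{Aut}\mathbb Q$ is trivial, and $1+1$ is not $\pm$ a square.
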